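\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\II}{I\!I}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\q}{\operatorname{q}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\eop}{\hspace*{\fill} $\Box$}

\theoremstyle{break}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}

\begin{document}

\begin{center}
{\Large\bf Hyperbolic planes and the invariants\\[2mm]
of the Weil representation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{1cm}
\noindent
M\"uller and Scheithauer proved that isotropic lifts of $5$ fundamental invariants span the invariants of the Weil representation of $\SL_2(\Z)$. We give a short proof of their theorem. It rests on the observation that a non-zero invariant which is orthogonal to all lifts splits off a hyperbolic plane with anisotropic complement.

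\vspace*{1cm}
\begin{tabular}{rl}
1 & Introduction \\
2 & Discriminant forms \\
3 & The Weil representation \\
4 & The fundamental invariants \\
5 & Induction \\
6 & The main theorem
\end{tabular}
\vspace*{8mm}

\section{Introduction}

Weil's construction \cite{W} attaches to a discriminant form $D$ of even signature a representation of $\Gamma=\SL_2(\Z)$ on the group algebra $\C[D]$. Its invariants are the holomorphic vector-valued modular forms of weight $0$, and they correspond to Jacobi forms of singular weight. When $D$ has a self-dual isotropic subgroup, the characteristic functions of such subgroups span $\C[D]^{\Gamma}$ (see \cite{Sk}, \cite{NRS} and \cite{Bi}). The general case was settled by M\"uller and Scheithauer \cite{MS}, after M\"uller \cite{M} had treated forms of odd order. Here we prove their theorem by a short argument which is the same for all primes.

The problem splits over the primes dividing $|D|$, so the theorem is stated for forms whose level is a power of a prime $p$. For each square class $x$ and even signature $s$ which occur for such a form, the following table contains exactly one form $D_p^{x,s}$, called fundamental. Its invariants are the multiples of a single vector $i_p^{x,s}$.
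\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
p & D_p^{x,s} & x & s \bmod 8 & i_p^{x,s} \\ \hline
\text{any} & 0 & \text{square} & 0 & e^0 \\
\text{odd} & p^{-4} & \text{square} & 4 & (p-1)e^0-e^M \\
\text{odd} & p^{\epsilon 3} & \text{non-square} & 5-3p-2\epsilon & e^{M^+}-e^{M^-} \\
2 & 2_{\II}^{-4} & \text{square} & 4 & e^0-e^M \\
2 & 2_t^{+2}4_{\II}^{+2},\ t=\pm 2 & \text{square} & t & e^{M^+}-e^{M^-} \\
2 & 2_1^{+1}4_t^{\epsilon 1}8_{\II}^{+2},\ t \text{ odd} & \text{non-square} & 1+t & e^{M^+}-e^{M^-}
\end{array}
\]
We have abbreviated $e^X=\sum_{\gamma\in X}e^{\gamma}$. The set $M$ consists of the isotropic elements of order equal to the level, and its partition into $M^+$ and $M^-$ is given in Proposition \ref{table}. Write $\uparrow_H^D:\C[H^{\perp}/H]\to\C[D]$ for the lift along an isotropic subgroup $H$. Then Theorem 7.9 of \cite{MS} reads (see Theorem \ref{main}):

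\medskip
{\em If $D$ has level $p^l$, square class $x$ and even signature $s$, then $\C[D]^{\Gamma}$ is spanned by the lifts $\uparrow_H^D(i_p^{x,s})$, where $H$ runs through the isotropic subgroups of $D$ with $H^{\perp}/H\cong D_p^{x,s}$.}
\medskip

The proof in \cite{MS} starts from the formula for the action of an arbitrary matrix in $\Gamma$. It computes the projection onto the invariants cusp by cusp and evaluates it for each fundamental form. Four separate case analyses follow, which for $p=2$ run through lists of forms of order $16$, $64$ and $512$. We know of no other proof of the general statement.

Our argument needs none of these steps. Let $U(n)$ be the hyperbolic plane over $\Z/n\Z$. The fundamental forms turn out to be exactly the forms
\[ A\oplus U(m), \qquad A \text{ anisotropic of even signature and level } m. \]
Call an invariant primitive if it is orthogonal to all lifts from smaller forms. Suppose that $D\neq 0$ has a primitive invariant $v\neq 0$, and take an element $\gamma$ of maximal order $n$ in the support of $v$. Primitivity forces the support to contain a second element which together with $\gamma$ generates a copy of $U(n)$. It also forces the orthogonal complement $A$ of this plane to be anisotropic. Since $\C[U(n)]$ is a permutation representation, the invariants of $A\oplus U(n)$ can be read off from the orbits of $\Gamma$ on $(\Z/n\Z)^2$. This shows that $n$ is the level of $A$, and it produces the fundamental invariants at the same time.

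Several ingredients are taken from earlier work. The induction on $|D|$ is the one used in \cite{MS}. The count of lines at the end of the proof of Proposition \ref{split} is due to Werner (\cite{Wr}, Lemmas 120 and 121; see also \cite{MS}, Proposition 7.1). The support criterion in Proposition \ref{support} is familiar from the theory of vector-valued newforms (cf.\ \cite{Br}, Section 3). The partial Fourier transform in Section \ref{fund} is classical, and Zemel used it to count the invariants of hyperbolic planes (\cite{Z}, Theorems 2.2 and 5.4). We include proofs of all of these. What we add is the splitting of a hyperbolic plane from the support of a primitive invariant and the uniform treatment of the fundamental forms to which it leads. Besides the basic theory of discriminant forms and the existence of the Weil representation we quote only the formula for the action of $\Gamma_0(N)$.

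Sections 2 and 3 collect this background. In Section 4 we determine the invariants of $A\oplus U(n)$ and recover the above table. Section 5 deals with lifts and primitive invariants, and Section 6 contains the proof of the theorem.

\section{Discriminant forms}

We fix our notation and list the anisotropic forms. General references are \cite{N}, \cite{CS} and \cite{S}.

\medskip

By a discriminant form we mean a finite abelian group $D$ carrying a quadratic form $\q:D\to\Q/\Z$ whose bilinear form $(\bt,\gamma)=\q(\bt+\gamma)-\q(\bt)-\q(\gamma)$ is non-degenerate. We call $\q(\gamma)$ the norm of $\gamma$. The level is the least $N\geq 1$ with $N\q=0$; it annihilates $D$. The square class records whether $|D|$ is a square. One can write $D=L'/L$ for an even lattice $L$, and $\sign(D)$ is the signature of $L$ modulo $8$. Throughout, $p$ is a fixed prime and the level, or equivalently the order, of every discriminant form is a power of $p$.

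The symbol $\oplus$ denotes orthogonal sums. A subgroup $B$ on which the bilinear form is non-degenerate gives a splitting $D=B^{\perp}\oplus B$. An element or subgroup is isotropic if $\q$ vanishes on it, and $D$ is anisotropic if $0$ is its only isotropic element. For an isotropic subgroup $H$ the discriminant form $H^{\perp}/H$ has order $|D|/|H|^2$ and shares its signature and square class with $D$. It is anisotropic if $H$ is maximal.

For a power $n\geq 1$ of $p$ the hyperbolic plane $U(n)$ is the group $(\Z/n\Z)^2$ with
\[ \q(y,z)=yz/n \, . \]
It has level $n$ and signature $0$.

Each discriminant form is an orthogonal sum of components of the following kinds, where $q>1$ is a power of $p$ and $\epsilon=\pm 1$.
\begin{itemize}
\item[i)] For odd $p$, the cyclic form $q^{\epsilon 1}$ of order $q$. It has a generator of norm $a/q$ with $\big(\frac{2a}{p}\big)=\epsilon$.
\item[ii)] For $p=2$, the cyclic form $q_t^{\epsilon 1}$ of order $q$. It has a generator of norm $t/2q$ with $t$ odd and $\big(\frac{t}{2}\big)=\epsilon$.
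\item[iii)] For $p=2$, the forms $q_{\II}^{\epsilon 2}$ on $(\Z/q\Z)^2$. Here $q_{\II}^{+2}=U(q)$, while $q_{\II}^{-2}$ has the quadratic form $(y^2+yz+z^2)/q$.
\end{itemize}
The signatures are $1-q$, $t$ and $0$ respectively, with $4$ added if $\epsilon=-1$ and $q$ is not a square. In a sum of components with the same $q$ the signs multiply, while ranks and subscripts $t$ add. For odd $p$ we put $\delta=\big(\frac{-1}{p}\big)$, so that $U(p)=p^{\delta 2}$.

The next result is well known. We need it only to match our description of the fundamental invariants with the table.

\begin{prp} \label{aniso}
Up to isomorphism the non-trivial anisotropic forms of even signature are
\[ p^{\pm 1} \ \text{ and } \ p^{-\delta 2} \]
if $p$ is odd, and
\[ 2_{\II}^{-2}, \qquad 2_t^{+2} \ (t=\pm 2), \qquad 2_1^{+1}4_t^{\epsilon 1} \ (t \text{ odd}) \]
if $p=2$. The former have level $p$, the latter have level $2$, $4$ and $8$ respectively.
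\end{prp}
{\em Proof:} Inspection of the norms shows that these forms are anisotropic and have the stated levels. Conversely let $A\neq 0$ be anisotropic of even signature and decompose it into components. If $\gamma$ is one of the standard generators of a component of exponent $q$, then $(q/p)\gamma$ must have non-zero norm. This leaves only the components $p^{\pm 1}$, $2_t^{\pm 1}$, $4_t^{\pm 1}$ and $2_{\II}^{-2}$.

For odd $p$ it follows that $A$ is an anisotropic quadratic space over $\Z/p\Z$. Hence it has dimension at most $2$ and is different from $U(p)$.

For $p=2$ the number of cyclic components is even because the signature is even. Grouping them in pairs, we write $A$ as a sum of blocks, each of which is such a pair or is $2_{\II}^{-2}$. Both $2_{\II}^{-2}$ and $4_t^{\pm 1}$ contain an element of norm $1/2$. In a pair of components of order $2$ the generators have the same norm $\pm 1/4$, since otherwise their sum would be isotropic. So their sum has norm $1/2$, and every block contains an element of this norm. Two elements of norm $1/2$ in different orthogonal summands add up to a non-zero isotropic element. Therefore $A$ is a single block and has at most one component $4_t^{\pm 1}$. Thus $A$ is $2_{\II}^{-2}$ or $2_{\pm 2}^{+2}$, or it has orthogonal generators $\al,\bt$ of orders $2$ and $4$. In the last case we can arrange $\q(\al)=1/4$ by passing to the orthogonal generators $\al+2\bt$, $\al+\bt$ if necessary. \eop

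\section{The Weil representation}

This section contains the facts about the Weil representation that we use.

\medskip

Suppose that $D$ has even signature. Put $e(z)=\exp(2\pi i z)$ and
\[ \kappa_D=\frac{e(\sign(D)/8)}{\sqrt{|D|}} \, . \]
We give $\C[D]$ the hermitian scalar product for which the standard basis $e^{\gamma}$, $\gamma\in D$, is orthonormal. The Weil representation $\rho_D$ is the unitary representation of $\Gamma$ in which the generators
$T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ act by
\[ \rho_D(T)e^{\gamma}=e(-\q(\gamma))\,e^{\gamma}, \qquad
   \rho_D(S)e^{\gamma}=\kappa_D\sum_{\bt\in D}e((\gamma,\bt))\,e^{\bt} \, . \]
It commutes with the isometries of $D$, and $\rho_{A\oplus B}=\rho_A\otimes\rho_B$ for forms $A$, $B$ of even signature.

The support of $v=\sum v_{\gamma}e^{\gamma}$ is the set of all $\gamma$ with $v_{\gamma}\neq 0$. If $v$ is invariant, then its support consists of isotropic elements and
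\begin{equation} \label{fourier}
v_{\gamma}=\kappa_D\sum_{\bt\in D}e((\bt,\gamma))\,v_{\bt} \, .
\end{equation}

Let $N$ be the level of $D$. By Proposition 4.5 in \cite{S}, a matrix
$g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(N)$ acts by
\begin{equation} \label{gamma0}
\rho_D(g)e^{\gamma}=\chi_D(a)\,e(-bd\q(\gamma))\,e^{d\gamma} \, .
\end{equation}
Here $\chi_D:(\Z/N\Z)^*\to\{\pm 1\}$ is the character given by $\chi_D(a)=\big(\frac{a}{|D|}\big)$ for odd $p$ and by $\chi_D(a)=\big(\frac{a}{|D|}\big)e((a-1)\sign(D)/8)$ for $p=2$. In particular every invariant $v$ satisfies
\begin{equation} \label{homog}
v_{a\gamma}=\chi_D(a)\,v_{\gamma} \qquad \text{for } a\in(\Z/N\Z)^* .
\end{equation}

\section{The fundamental invariants} \label{fund}

We now find all invariants of the sum of an anisotropic form and a hyperbolic plane. The fundamental invariants arise as a special case.

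\medskip

In this section $A$ is an anisotropic form of even signature and level $m$. The case $A=0$, $m=1$ is allowed. We write the elements of $A\oplus U(n)$ as $(\al,y,z)$.

Let $\Gamma$ act on $(\Z/n\Z)^2$ as on column vectors, so that $T(a,c)=(a+c,c)$ and $S(a,c)=(-c,a)$. The vectors
\[ f^{(a,c)}=\sum_{z\in\Z/n\Z}e(-az/n)\,e^{(c,z)}, \qquad (a,c)\in(\Z/n\Z)^2, \]
form a basis of $\C[U(n)]$. They satisfy $\rho_{U(n)}(T)f^{(a,c)}=f^{(a+c,c)}$ and
\[ \rho_{U(n)}(S)f^{(a,c)}
   =\frac{1}{n}\sum_{z,y',z'}e\big(((y'-a)z+cz')/n\big)\,e^{(y',z')}
   =f^{(-c,a)} \, . \]
Hence $\rho_{U(n)}(g)f^u=f^{gu}$ for all $g\in\Gamma$. Consequently the invariants of $A\oplus U(n)$ are the vectors
\[ \sum_{u\in(\Z/n\Z)^2}\phi(u)\otimes f^u \]
for which $\phi:(\Z/n\Z)^2\to\C[A]$ is equivariant, i.e.\ $\phi(gu)=\rho_A(g)\phi(u)$.

\begin{prp} \label{basis}
For each $d$ with $m\,|\,d\,|\,n$ there is a unique equivariant map $\phi_d$ which vanishes outside the elements of order $d$ and has $\phi_d(n/d,0)=e^0$. The corresponding invariants $w_d$ form a basis of $\C[A\oplus U(n)]^{\Gamma}$.
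\end{prp}
{\em Proof:} For each divisor $d$ of $n$ the elements of order $d$ in $(\Z/n\Z)^2$ form one orbit, and the stabiliser of $(n/d,0)$ is $\Gamma_1(d)$. An equivariant map on this orbit is therefore the same as a vector in $\C[A]$ fixed by $\Gamma_1(d)$. Such a vector is a multiple of $e^0$ because $T\in\Gamma_1(d)$ and $A$ is anisotropic. If $m\,|\,d$, then $\Gamma_1(d)$ fixes $e^0$ by (\ref{gamma0}). Conversely suppose that $\Gamma_1(d)$ fixes $e^0$. Since this group contains $S^{-1}T^dS$, the vector $\rho_A(S)e^0=\kappa_A\sum_{\al\in A}e^{\al}$ is fixed by $T^d$. This means $m\,|\,d$. \eop

\medskip

Now we take $n=m$ and define
\[ \hat{A}=A\oplus U(m), \qquad i_A=\frac{w_m}{m\kappa_A} \, . \]
The form $\hat{A}$ has the same level, signature, square class and character as $A$. For $A=0$ we get $\hat{A}=0$ and $i_A=e^0$.

\begin{prp} \label{generator}
The space $\C[\hat{A}]^{\Gamma}$ has dimension $1$ and is spanned by $i_A$. If $(\al,y,z)$ is isotropic and $y$ is a unit modulo $m$, then $i_A$ has coefficient $\chi_A(y)$ at $(\al,y,z)$.
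\end{prp}
{\em Proof:} The first claim is the case $n=m$ of Proposition \ref{basis}. Applying a matrix in $\Gamma_0(m)$ with upper left entry $y$ modulo $m$ to $\phi_m(1,0)=e^0$ gives
\begin{equation} \label{axis}
\phi_m(y,0)=\chi_A(y)\,e^0 \, .
\end{equation}
Applying $T^kS$ to this equation gives
\[ \phi_m(ky,y)=\kappa_A\,\chi_A(y)\sum_{\al\in A}e(-k\q(\al))\,e^{\al} \, . \]
So the coefficient of $w_m$ at the isotropic element $(\al,y,z)$ is
\[ \kappa_A\,\chi_A(y)\sum_{k\in\Z/m\Z}e\big(-k(\q(\al)+yz/m)\big)=m\kappa_A\,\chi_A(y) \, , \]
as required. \eop

\medskip

It remains to compare $\hat{A}$ and $i_A$ with the table in the introduction. Let $M$ be the set of isotropic elements of order $m$ in $\hat{A}$. Since the level $m$ is a power of $p$, we can fix $\al_0\in A$ with $\q(\al_0)=-r/m$ and $r$ prime to $p$.

\begin{prp} \label{table}
The forms $\hat{A}$ are exactly the forms $D_p^{x,s}$ in the table. If $A\neq 0$, then $M$ consists of the isotropic elements $(\al,y,z)$ for which $y$ or $z$ is a unit, and the coefficient of $i_A$ at such an element is
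\[ \chi_A(y) \ \text{ if $y$ is a unit}, \qquad \chi_A(rz) \ \text{ if $z$ is a unit}. \]
Let $M^{\pm}$ be the subset of $M$ on which this coefficient is $\pm 1$. Then $i_A=\pm\, i_p^{x,s}$ in all cases.
\end{prp}
{\em Proof:} Adding $U(m)$ to the forms in Proposition \ref{aniso} gives, in that order, $p^{\pm 3}$, $p^{-4}$, $2_{\II}^{-4}$, $2_t^{+2}4_{\II}^{+2}$ and $2_1^{+1}4_t^{\epsilon 1}8_{\II}^{+2}$. Together with $0$ these are the forms in the table.

Let $A\neq 0$ and let $\gamma=(\al,y,z)$ be isotropic. If $y$ or $z$ is a unit, then $\gamma$ has order $m$. Otherwise $(m/p)\gamma=0$. Indeed, for $m=p$ we have $y=z=0$ and hence $\gamma=0$, and for $m=4$ or $8$ the group $A$ has exponent $m/2$. This gives the description of $M$.

The involution $(\al,y,z)\mapsto(\al,z,y)$ is an isometry, so it acts on the line $\C\, i_A$ by a sign $\varepsilon$. By Proposition \ref{generator} the coefficient at $\gamma$ is therefore $\varepsilon\chi_A(z)$ whenever $z$ is a unit. Taking $\gamma=(\al_0,1,r)$ we find $\varepsilon=\chi_A(r)$.

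Finally we determine the coefficients outside $M$. If $A$ is $p^{-\delta 2}$ or $2_{\II}^{-2}$, then $m=p$, the character $\chi_A$ is trivial and $m\kappa_A=-1$. The only isotropic element outside $M$ is $0$, and there $w_m$ has coefficient $p-1$ by (\ref{axis}). Hence $i_A=e^M-(p-1)e^0$. In the other cases there is a unit $a=1 \bmod m/p$ with $\chi_A(a)=-1$, namely a quadratic non-residue for odd $p$, $a=3$ for $m=4$ and $a=5$ for $m=8$. It fixes all isotropic elements outside $M$, so their coefficients vanish by (\ref{homog}). Hence $i_A=e^{M^+}-e^{M^-}$. \eop

\medskip
\noindent
As the space of invariants is a line, the partition $M=M^+\cup M^-$ depends only on the form $\hat{A}$, up to interchanging the two parts. In the notation of \cite{MS} it is the partition into the sets $M(\gamma)^{\pm}$ for $\gamma=(0,1,0)$.

For fixed $p$ the forms in the table have pairwise different pairs $(x,s)$. The pair of any form $D$ of even signature is among them, because it is the pair of $\hat{A}$ for $A=H^{\perp}/H$ with $H$ maximal isotropic. This justifies the notation $D_p^{x,s}$.

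\section{Induction}

Here we introduce primitive invariants and give a criterion for an invariant to be a lift.

\medskip

Suppose that $D$ has even signature and that $H\subset D$ is an isotropic subgroup. The lift $\uparrow_H^D:\C[H^{\perp}/H]\to\C[D]$ sends $e^{\gamma+H}$ to $\sum_{\mu\in H}e^{\gamma+\mu}$. Its image consists of the vectors which are supported on $H^{\perp}$ and constant on the cosets of $H$.

The lift intertwines the two Weil representations. For $T$ this is clear. For $S$ it holds because $\kappa_{H^{\perp}/H}=|H|\kappa_D$ and because $\sum_{\mu\in H}e((\mu,\bt))$ is $|H|$ for $\bt\in H^{\perp}$ and $0$ otherwise.

An isotropic subgroup of $H^{\perp}/H$ has the form $K/H$ with $K\supset H$ isotropic in $D$. Its orthogonal complement is $K^{\perp}/H$, so the associated quotient is $K^{\perp}/K$. Since a coset of $K$ is a disjoint union of cosets of $H$, we have
\begin{equation} \label{trans}
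\uparrow_H^D\circ\uparrow_{K/H}^{H^{\perp}/H}\;=\;\uparrow_K^D \, .
\end{equation}

We call $v\in\C[D]^{\Gamma}$ {\em primitive} if it is orthogonal to the image of $\uparrow_H^D$ for every isotropic subgroup $H\neq 0$. Explicitly this means
\begin{equation} \label{prim}
\sum_{\mu\in H}v_{\gamma+\mu}=0 \qquad \text{for all such $H$ and all } \gamma\in H^{\perp}.
\end{equation}

\begin{prp} \label{oldnew}
The space $\C[D]^{\Gamma}$ is spanned by the primitive invariants together with the lifts $\uparrow_H^D(w)$, where $H\neq 0$ is isotropic and $w\in\C[H^{\perp}/H]^{\Gamma}$.
\end{prp}
{\em Proof:} It suffices to show that an invariant $v$ orthogonal to all these lifts is primitive. The representations are unitary, so the adjoint of $\uparrow_H^D$ is also intertwining and maps $v$ to an invariant $w$. Then $(w,w)=(v,\uparrow_H^D(w))=0$. Thus $w=0$, i.e.\ $v$ is orthogonal to the whole image of $\uparrow_H^D$. \eop

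\begin{prp} \label{support}
If $H$ is an isotropic subgroup, then every invariant supported on $H^{\perp}$ lies in the image of $\uparrow_H^D$.
\end{prp}
{\em Proof:} Only elements $\bt\in H^{\perp}$ contribute to (\ref{fourier}), so $v_{\gamma}$ depends only on the coset $\gamma+H$. \eop

\section{The main theorem}

We show in two steps that only the forms $\hat{A}$ can carry a non-zero primitive invariant. The theorem then follows by induction.

\begin{prp} \label{split}
Let $D\neq 0$ be a form of even signature with a primitive invariant $v\neq 0$. Then $D\cong A\oplus U(n)$ with $n>1$ and $A$ anisotropic of even signature.
\end{prp}
{\em Proof:} Choose an element $\gamma$ of maximal order $n$ in the support of $v$. We have $n>1$ because $e^0$ is not fixed by $S$. Since $\gamma$ is isotropic, $H=\la(n/p)\gamma\ra$ is an isotropic subgroup of order $p$.

The vector $v$ is non-zero and orthogonal to the image of $\uparrow_H^D$, so it does not lie in this image. By Proposition \ref{support} its support contains an element $\bt\notin H^{\perp}$. Then $(\bt,\gamma)$ has order $n$ in $\Q/\Z$. Moreover $\bt$ is isotropic, and $n\bt=0$ because $n$ is maximal and $D$ is a $p$-group. After replacing $\bt$ by a multiple we have $(\bt,\gamma)=1/n$. The homomorphism
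\[ U(n)\to D, \qquad (y,z)\mapsto y\gamma+z\bt \]
preserves the quadratic forms, and it is injective since $U(n)$ is non-degenerate. Hence $D\cong A\oplus U(n)$ with $A=\la\gamma,\bt\ra^{\perp}$, and $\sign(A)=\sign(D)$.

Suppose that $A$ is not anisotropic. Then it contains an isotropic element $\al$ of order $p$. The group $E=\la\al\ra+H\cong(\Z/p\Z)^2$ is isotropic and orthogonal to $\gamma$. By (\ref{prim}) the coefficients of $v$ sum to zero along every line in the affine plane $\gamma+E$. This plane is a disjoint union of parallel lines, so they also sum to zero over the plane. Adding up the $p+1$ lines through $\gamma$ we obtain
\[ 0=p\,v_{\gamma}+\sum_{\mu\in E}v_{\gamma+\mu}=p\,v_{\gamma} \, , \]
which contradicts the choice of $\gamma$. \eop

\begin{prp} \label{level}
Let $A$ be anisotropic of even signature and level $m$, and let $n>1$. If $D=A\oplus U(n)$ has a non-zero primitive invariant, then $n=m$.
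\end{prp}
{\em Proof:} By assumption $\C[D]^{\Gamma}$ is not spanned by lifts along non-trivial isotropic subgroups. Consider its basis $w_d$, $m\,|\,d\,|\,n$, from Proposition \ref{basis}. For $d<n$ the vector $w_d$ involves only the $f^{(a,c)}$ with $p\,|\,c$. It is therefore supported on
\[ \{\,(\al,y,z)\in D \; : \; p\,|\,y\,\}=\la(0,0,n/p)\ra^{\perp} \]
and is a lift by Proposition \ref{support}. So the basis must contain $w_n$, i.e.\ $m\,|\,n$.

Suppose that $m<n$. Then $H=\la(0,m,0)\ra$ is a non-trivial isotropic subgroup, and the map $(\al,y,(n/m)z)\mapsto(\al,y,z)$ induces an isomorphism $H^{\perp}/H\cong\hat{A}$. By Proposition \ref{generator} the invariant $\uparrow_H^D(i_A)$ has coefficient $1$ at $(0,1,0)$, where all $w_d$ with $d<n$ vanish. These $w_d$ span a subspace of codimension $1$, so together with $\uparrow_H^D(i_A)$ they span $\C[D]^{\Gamma}$. This is a contradiction. \eop

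\medskip

In the following statement we transport $i_p^{x,s}$ to $H^{\perp}/H$ by any isomorphism. By Propositions \ref{generator} and \ref{table} this choice affects only a non-zero scalar factor.

\begin{thm}[M\"uller, Scheithauer] \label{main}
Suppose that the discriminant form $D$ has level $p^l$ for a prime $p$, square class $x$ and even signature $s$. Then $\C[D]^{\Gamma}$ is spanned by the lifts $\uparrow_H^D(i_p^{x,s})$, where $H$ runs through the isotropic subgroups of $D$ with $H^{\perp}/H\cong D_p^{x,s}$.
\end{thm}
{\em Proof:} We show by induction on $|D|$ that $\C[D]^{\Gamma}$ is spanned by the vectors $\uparrow_H^D(i_A)$, where $H$ is isotropic and $H^{\perp}/H\cong\hat{A}$ for some anisotropic $A$.

If $D=0$ or if $D$ has a non-zero primitive invariant, then $D\cong\hat{A}$ for some $A$ by Propositions \ref{split} and \ref{level}. In this case $i_A$ spans $\C[D]^{\Gamma}$ and we take $H=0$. Otherwise Proposition \ref{oldnew} shows that $\C[D]^{\Gamma}$ is spanned by lifts of invariants of smaller forms. The claim then follows from the induction hypothesis and (\ref{trans}).

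Each quotient $H^{\perp}/H$ has square class $x$ and signature $s$. By Proposition \ref{table} it is therefore of the form $\hat{A}$ if and only if it is isomorphic to $D_p^{x,s}$, and then $i_A=\pm\,i_p^{x,s}$. \eop

\medskip

We close with two remarks. The list of anisotropic forms enters only in the last paragraph of the proof. Stated in terms of $\hat{A}$ and $i_A$, the theorem requires no Jordan decomposition and no distinction between even and odd primes.

Secondly, each $i_A$ is itself primitive. Indeed, a quotient $H^{\perp}/H$ of $\hat{A}$ with $H\neq 0$ is smaller than the fundamental form of its square class and signature, so by the theorem it has no non-zero invariants. Now apply Proposition \ref{oldnew}. Thus the fundamental forms are precisely those which carry a non-zero primitive invariant.

\end{document}
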